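\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\gp}[2]{\langle #1,#2\rangle}

\title{The geodesic $2$-center of a simple polygon in linear expected time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{geodesic $2$-center problem} asks for two geodesic disks of the smallest common radius that cover a simple polygon with $n$ vertices. We solve it exactly in $O(n)$ expected time. This is optimal, and it improves the $O(n^2\log^2 n)$ bound of Oh, De Carufel and Ahn. The decision version is solved in deterministic $O(n)$ time.
\end{abstract}

\section{Introduction}
Let $P$ be a simple polygon with $n$ vertices, and let $d(x,y)$ be the length of the shortest path $\pi(x,y)$ from $x$ to $y$ inside $P$. A \emph{geodesic $k$-center} of $P$ is a set $S$ of $k$ points of $P$ for which
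\[ \max_{p\in P}\min_{s\in S} d(s,p) \]
is as small as possible.

Under the Euclidean metric the case $k=2$ is well understood. Cho, Oh, Wang and Xue~\cite{COWX} gave an optimal $O(n\log n)$-time algorithm for $n$ points in the plane. For covering a convex $n$-gon, Kim and Shin~\cite{KS} obtained $O(n\log^3 n\log\log n)$ time, and Choi, Jeong and Ahn~\cite{CJA} reduced this to $O(n\log n)$.

Under the geodesic metric, the $1$-center was computed in $O(n\log n)$ time by Pollack, Sharir and Rote~\cite{PSR} and in linear time by Ahn et al.~\cite{Ahn}. After a first study of $k=2$ by Vigan~\cite{Vigan}, Oh, De Carufel and Ahn~\cite{ODA} gave an $O(n^2\log^2 n)$-time algorithm. To our knowledge this is still the best published bound. Later work treats variants, such as covering a finite set of points in $P$~\cite{OBA} or placing the centers at vertices~\cite{SVK}.

\subsection{Our results}
We compute a geodesic $2$-center in $O(n)$ expected time, so that two centers cost asymptotically no more than one. As in~\cite{ODA}, we look for a partition of $\partial P$ into two chains of small radius. There are three steps.
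\begin{itemize}
\item For a given radius, we find $O(1)$ vertices whose geodesic hull contains every center that has to be considered (Section~\ref{sec:loc}). This is the main new geometric fact.
\item Inside this hull, all distances can be read from $O(1)$ shortest path trees. We use this to test $n$ classes of partitions at once in deterministic linear time (Section~\ref{sec:dec}).
\item We evaluate $n^{\Omega(1)}$ random classes in linear expected time and discard all classes that do not beat the best of them. A constant expected number of rounds suffices (Section~\ref{sec:opt}).
\end{itemize}
The outline of the second step, a sweep over maximal chains supported by two incremental intersections of disks, is that of Choi, Jeong and Ahn~\cite{CJA} for convex polygons; see also Wang~\cite{Wang}. Charging geodesic computations to a few shortest path trees goes back to Suri~\cite{Suri} and Hershberger and Suri~\cite{HS97}. The third step uses Clarkson's reweighting~\cite{Clarkson}, with a polynomial reweighting factor as in~\cite{AKZ}, and Megiddo's multidimensional search~\cite{Megiddo}.

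The constants in our bounds are very large. We have not been able to derandomize the third step, so a deterministic linear bound for the optimization problem remains open.

\section{Preliminary}
Like~\cite{ODA}, we make a general position assumption. Ours is that no three vertices of $P$ are collinear. We use the real RAM with roots of polynomials of bounded degree. A set or function has \emph{constant complexity} if it is described by $O(1)$ such polynomials in $O(1)$ variables.

We identify $\partial P$ with $\mathbb R/n\mathbb Z$, clockwise and affinely on each edge, with the vertices at the integers. For $\alpha\le\beta\le\alpha+n$, the \emph{chain} $[\alpha,\beta]$ is the corresponding part of $\partial P$, and $P[\alpha,\beta]$ is the weakly simple polygon bounded by it and $\pi(\alpha,\beta)$. The \emph{direction of $p$ at $x$} is the initial direction of $\pi(x,p)$. The angle between two directions is measured inside $P$ and capped at $\pi$. Convexity always refers to geodesics. Since $(P,d)$ is a CAT(0) space, we have the following standard facts.

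\begin{lemma}[\cite{BH}; see also \cite{PSR}]\label{lem:cat}
Let $x_\lambda$ and $y_\lambda$, $0\le\lambda\le1$, traverse two geodesics at constant speed, and let $p\in P$.
\begin{enumerate}
\item[(a)] $d(p,x_\lambda)^2\le(1-\lambda)d(p,x_0)^2+\lambda d(p,x_1)^2-\lambda(1-\lambda)d(x_0,x_1)^2$.
\item[(b)] $d(x_\lambda,y_\lambda)$ is a convex function of $\lambda$.
\item[(c)] The derivative of $d(p,\cdot)$ at $x\ne p$ in a direction $u$ is $-\cos\theta$, where $\theta$ is the angle between $u$ and the direction of $p$.
\end{enumerate}
\end{lemma}

The \emph{radius} $\rad(\alpha,\beta)$ of a chain is the smallest radius of a geodesic disk that contains it. It is continuous in $\alpha$ and $\beta$. By (a), the \emph{center} $c$ of that disk is unique. The points of the chain at distance $\rad(\alpha,\beta)$ from $c$ are \emph{tight}; each is a vertex or an endpoint of the chain. By (c), no direction at $c$ makes an acute angle with the directions of all tight points. A \emph{basis} is a set of at most three tight points that already has this property. It has the same center and radius as the chain, and its geodesic hull contains $c$.

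\begin{lemma}\label{lem:cross}
Let $x\ne x'$, and prolong $\pi(x,x')$ to a geodesic with both ends on $\partial P$. If $s,s'$ lie on the same one of the two chains between these ends, then $\pi(x,s)$ meets $\pi(x',s')$ or $\pi(x,s')$ meets $\pi(x',s)$. The function $d(\cdot,x)-d(\cdot,x')$ is monotone on each of the two chains, so its sublevel and superlevel sets in $\partial P$ are connected.
\end{lemma}
\begin{proof}
The four points lie on the boundary of the convex subpolygon on one side of the geodesic. The two paths whose endpoints alternate must meet. Exchanging their tails at a common point gives the monotonicity.
\end{proof}

We use the following results, which also apply to weakly simple polygons. A vertical decomposition, its balanced hierarchy, and the shortest path tree and map of a point take $O(n)$ time~\cite{Chazelle,GHLST}. After $O(n)$ preprocessing, we can shoot a ray in $O(\log n)$ time~\cite{HS95}, and obtain $d(x,y)$ and a binary-searchable representation of $\pi(x,y)$ in $O(\log n)$ time~\cite{GH}. Lowest common ancestors and level ancestors in a tree take $O(1)$ time after linear preprocessing~\cite{BF}. The center of a chain $[\alpha,\beta]$ is the geodesic center of $P[\alpha,\beta]$, so it and a basis can be found in $O(n)$ time~\cite{Ahn}.

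\section{The location of a $2$-center}\label{sec:loc}
Let $\nu(\alpha,\beta)=\max\{\rad(\alpha,\beta),\rad(\beta,\alpha+n)\}$. Two disks that contain these two chains cover $P$, and the optimal radius $r^*$ is the minimum of $\nu$~\cite[Lemma 2]{ODA}. For an integer $k$, put
\[ \nu_k=\min\{\nu(\alpha,\beta): k\le\alpha+\beta\le k+1\}. \]
Exchanging the two chains adds $n$ to $\alpha+\beta$. Hence $r^*=\min_{0\le k<n}\nu_k$.

Let $o$, $R$ and $B$ be the center, the radius and a basis of the whole boundary. Then $\nu_k\le R$, and no disk of radius less than $R$ contains $B$. In this section and the next we fix $r<R$ and write $D(x)$ for the geodesic disk of radius $r$ centered at $x$. A chain $[\alpha,\beta]$ is \emph{critical} if $\rad(\alpha,\beta)=r$ and $\rad(\beta,\alpha+n)\le r$.

\begin{lemma}\label{lem:hull}
In $O(n)$ time we can find $O(1)$ vertices whose geodesic hull $H$ contains the center of every critical chain.
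\end{lemma}

\subsection{Computing a set of markers}
Choose the unit of length so that $R-r=1$. Write $|x|=d(o,x)$, and let
\[ \gp xy=\tfrac12\bigl(|x|+|y|-d(x,y)\bigr)\in[0,\min\{|x|,|y|\}] \]
be the Gromov product at $o$. Lemma~\ref{lem:cross} applies to the function $\gp{\cdot}{x}$. By the triangle inequality, $\gp yx$ does not decrease when $y$ moves along a geodesic away from $o$, and does not increase when $y$ moves along a geodesic away from $x$.

We call the chosen vertices \emph{markers}. To \emph{mark} a point of $\partial P$ is to make markers of both endpoints of an edge that contains it. A \emph{gap} is a chain $[p,q]$ between consecutive markers, and its \emph{pocket} is $P[p,q]\setminus\pi(p,q)$. The pockets cover the complement of the hull of the markers. A gap with a nonempty pocket has no marked point in its interior.

Let $K$ be a large constant and $\eta>0$ a small one, both fixed in the proof of Lemma~\ref{lem:one}. We start with the markers $B$ and perform three rounds.
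\begin{enumerate}
\item For each $b\in B$, let $t_b\in\pi(o,b)$ satisfy $|t_b|=\min\{K,R\}$. Mark the two ends of a prolongation of $\pi(o,t_b)$. On both chains between them, mark the first point at which the monotone function $\gp{\cdot}{t_b}$ reaches each multiple of $\eta$.
\item For each marker $p$ present after round 1, mark the ends of the chain $\{s\in\partial P:\gp sp\ge1.4\}$, if it has any.
\item For each gap present after round 2, add a basis of the gap to the markers.
\end{enumerate}
This produces $O(1)$ markers from $O(1)$ shortest path maps and centers, so it takes $O(n)$ time.

\subsection{The markers enclose the centers}
Let $c$ be the center of a critical chain, and let $D(c')$ contain the complementary chain. ``Tight'' refers to the critical chain. Suppose for contradiction that $c\notin H$. Let $J_1\supseteq J_2\supseteq J_3$ be the gaps, after rounds 1, 2 and 3, whose pockets contain $c$. Two observations hold for each gap $J_i=[p,q]$ and the hull $H_i$ of the markers of that round. Note that $o\in H_i$.
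\begin{enumerate}
\item[(P1)] The directions at $c$ of all points outside the pocket lie in a cone of angle less than $\pi$. Indeed, the geodesics to these points meet $\pi(p,q)$, and $c\notin\pi(p,q)$.
\item[(P2)] If $x\in H_i$, then a prolongation of $\pi(x,c)$ beyond $c$ ends in the interior of $J_i$. Indeed, it cannot return to the convex set $H_i$.
\end{enumerate}

\begin{lemma}\label{lem:one}
We have $|c|\le1.01$, and $d(s,c)\le|s|-0.96$ for all $s\in J_1$.
\end{lemma}
\begin{proof}
Put $L=|c|$. Some $b\in B$ is not in $D(c')$, so $d(b,c)\le r$ and $L\ge1$. Let $t=t_b$. We first show that
\begin{equation}\label{eq:mu}
\gp ct\ \ge\ \frac{K(L+1)}{2(L+K)}.
\end{equation}
If $t=b$, then $\gp ct\ge(L+1)/2$, which suffices. Otherwise Lemma~\ref{lem:cat}(a) along $\pi(o,b)$ gives
\[ d(c,t)^2\le L^2+K^2-\tfrac KR(L^2+R^2-r^2)\le L^2+K^2-2K, \]
because $R^2-r^2=2R-1$. Thus $(L+K)^2-d(c,t)^2\ge2K(L+1)$. Dividing by $L+K+d(c,t)\le2(L+K)$ proves \eqref{eq:mu}.

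Let $\mu$ be the right side of \eqref{eq:mu} minus $\eta$. Then $K/(K+1)-\eta\le\mu\le\min\{K,L\}$. By (P2), a prolongation of $\pi(o,c)$ ends at a point $e\in J_1$, and $\gp et\ge\gp ct$. Since $\gp{\cdot}{t}$ varies by at most $\eta$ on $J_1$, every $s\in J_1$ has $|s|\ge\gp st\ge\mu$. Let $\hat s$ be the point of $\pi(o,s)$ with $|\hat s|=\mu$. In particular $\hat e\in\pi(o,c)$.

Next we show that all the points $\hat s$ are close together. Take $s_1,s_2\in J_1$, labeled by Lemma~\ref{lem:cross} so that $\pi(o,s_1)$ meets $\pi(t,s_2)$ at a point $w$. From $d(t,s_2)\ge|t|+|s_2|-2|w|$ we get $|w|\ge\gp{s_2}{t}\ge\mu$. From $|s_1|+d(t,s_2)\ge|w|+d(w,s_2)+d(t,s_1)$ we get
\[ |w|+d(w,s_2)-|s_2|\le2\gp{s_1}{t}-2\gp{s_2}{t}\le2\eta. \]
Hence $d(\hat s_1,s_2)\le|s_2|-\mu+2\eta$. Lemma~\ref{lem:cat}(a) along $\pi(o,s_2)$ now gives
\[ d(\hat s_1,\hat s_2)^2\le\frac{\mu}{|s_2|}\Bigl((|s_2|-\mu+2\eta)^2-(|s_2|-\mu)^2\Bigr)\le4\eta\mu. \]
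With $\eps=2\sqrt{\eta K}$, it follows that
\begin{equation}\label{eq:gate}
d(s,\hat e)\le|s|-\mu+\eps\qquad\text{for all }s\in J_1.
\end{equation}

Suppose that $L>1.01$, and let $\varphi=\arcsin(1/L)$. For a tight point $s$, the convex function $d(s,\cdot)$ grows by at most $R-r=1$ along $\pi(c,o)$. Its initial slope is therefore at most $1/L$, so the angle at $c$ between $s$ and $o$ is at most $\pi/2+\varphi$.

We claim that this angle is at least $\pi/2-\varphi$ for some tight $y\in J_1$. By (P1), the directions of $o$ and of the tight points outside $J_1$ lie in a cone of angle less than $\pi$. So we can turn the direction of $o$ inside this cone, by at most $\varphi$ plus an arbitrarily small amount, until it makes an acute angle with all these tight points. If the claim failed, the new direction would also make an acute angle with the finitely many tight points in $J_1$. This is impossible at a center.

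The initial slope of $d(y,\cdot)$ along $\pi(c,o)$ is thus at least $-1/L$. By convexity $d(y,\hat e)\ge r-(L-\mu)/L$, while \eqref{eq:gate} gives $d(y,\hat e)\le r+1-\mu+\eps$. Hence $\mu(L+1)/L\le2+\eps$, and so
\begin{equation}\label{eq:amhm}
\frac{K(L+1)^2}{2L(L+K)}\le2+\eps+2\eta .
\end{equation}
The left side is at least $(1+K^{-1/2})^{-1}\cdot 2.01^2/2.02$ for $1.01\le L\le\sqrt K$, and at least $\sqrt K/4$ for $L\ge\sqrt K$. Since $2.01^2/2.02>2$, we can fix $K\ge1000$ so that its infimum over $L\ge1.01$ exceeds $2$. We then fix $\eta$ so small that \eqref{eq:amhm} fails for all such $L$, that $\eps\le0.01$, and that $\mu\ge0.99$.

Therefore $L\le1.01$. Finally, $d(\hat e,c)=L-\mu\le0.02$, and \eqref{eq:gate} gives the second assertion.
\end{proof}

\begin{lemma}\label{lem:two}
The gap $J_2$ is contained in $D(c)$.
\end{lemma}
\begin{proof}
All angles in this proof are taken at $o$. The direction of $c'$ makes an acute angle with every point of $B\cap D(c')$. Since $o$ is the center of $B$, some $a\in B\cap D(c)$ makes an angle of at least $90^\circ$ with $c'$.

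Along $\pi(o,c)$, which has length at most $1.01$, the distance to $a$ drops by at least $1$. By Lemma~\ref{lem:one}, the distance to any $s\in J_1$ drops by at least $0.96$. By convexity, the angle between $a$ and $c$ is less than $9^\circ$, and the angle between $s$ and $c$ is less than $19^\circ$. So every $s\in J_1$ makes an angle of at least $62^\circ$ with $c'$.

Let $Z=\{s\in J_1:d(s,c')<d(s,c)\}$. For $s\in Z$ we have
\[ |s|-|c'|\cos62^\circ\le d(s,c')<|s|-0.96. \]
Thus $|c'|>2$ and $\gp{s}{c'}>1.4$.

The set of all boundary points closer to $c'$ than to $c$ is connected by Lemma~\ref{lem:cross}. It contains a point of $B\setminus D(c)$, which is a marker. Hence each $s\in Z$ is joined to an endpoint $p$ of $J_1$ by a chain inside $Z$. This chain avoids both ends of a prolongation of $\pi(o,c')$: one end has the direction of $c'$, and the other has Gromov product $0$ with $c'$. By Lemma~\ref{lem:cross}, $\pi(o,s_1)$ meets $\pi(c',s_2)$ for some labeling $\{s_1,s_2\}=\{p,s\}$. Exchanging tails gives $d(s_1,s_2)+|c'|\le|s_1|+d(c',s_2)$. This says that $\gp sp\ge\gp{s_2}{c'}$, so $\gp sp>1.4$.

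On the other hand, by (P2), a prolongation of $\pi(p,c)$ ends at an interior point $e$ of $J_2$, and $\gp ep\le\gp cp\le1.01$. The marks of round 2 then imply $\gp{\cdot}{p}\le1.4$ on all of $J_2$. Hence $J_2\cap Z=\emptyset$. As $\partial P\subseteq D(c)\cup D(c')$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hull}]
Let $x$ and $\rho$ be the center and radius of $J_2$. Let $v,v'$ be cyclically consecutive vertices of its basis with $J_3\subseteq[v,v']$, and let $y\in J_3$ be a tight point of the critical chain.

Since $x$ is in the hull of the basis, $\pi(x,y)$ meets $\pi(v,v')$. Since $c\in P[v,v']$, the rest of $\pi(x,y)$ meets the curve $\pi(v,c)\cup\pi(c,v')$, say at $w\in\pi(c,v)$. Using Lemma~\ref{lem:two},
\[ r+\rho=d(c,y)+d(x,v)\le d(c,v)+d(x,y)\le r+\rho . \]
Equality forces $w\in\pi(c,y)\cap\pi(x,v)$. As $\pi(x,v)\subseteq H$, the direction of $y$ at $c$ is that of a point outside the pocket. So, by (P1), the directions of all tight points lie in a cone of angle less than $\pi$. This contradicts the fact that $c$ is a center.
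\end{proof}

\section{A decision algorithm}\label{sec:dec}
The hull $H$ is a union of $O(1)$ geodesic triangles. It is therefore a union of $O(1)$ convex \emph{domains}, each of which is either a geodesic path between two vertices or a simple polygon bounded by three such paths, its \emph{sides}. The two or three vertices are the \emph{corners} of the domain.

Fix a domain $Q$ and a vertex $b\in B$. For $\alpha\le b\le\beta$, let
\[ U_\alpha=Q\cap\bigcap_{s\in[\alpha,b]}D(s),\qquad V_\beta=Q\cap\bigcap_{s\in[b,\beta]}D(s). \]
A chain $[\alpha,\beta]\ni b$ is \emph{feasible} if $U_\alpha\cap V_\beta\neq\emptyset$. We will compute all maximal feasible chains. We assume that $Q$ is a polygon, and treat the easier case of a path at the end of Section~\ref{sec:trace}.

\subsection{Subdividing the edges}
For $s\in\partial P$, let $\tau_s$ be the tree formed by the geodesics from $s$ to the corners of $Q$, rooted at $s$. Suppose that $c\in Q$ and that $\pi(s,c)$ bends at $w$. The chord that prolongs $\pi(s,w)$ cuts $c$ off from $s$. It must also cut off a corner, since $Q$ is the hull of its corners. Thus $\pi(s,c)$ is a path in $\tau_s$ followed by one segment. We call the start of this segment the \emph{anchor} of $c$ for $s$.

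The shortest path maps of the corners divide the edges of $P$ into $O(n)$ \emph{subedges}. Within a subedge $\sigma$, only the root of $\tau_s$ moves. From one subedge to the next, $O(1)$ edges next to the root change. Ancestor queries in the shortest path trees of the corners let us navigate in any $\tau_s$ in constant time.

Let $(v,w)$ be an edge of $\tau_s$, directed away from the root, where $w$ is not a leaf. Its \emph{extension} is the chord that starts at $w$ and prolongs the edge. As $c$ moves, its anchor switches between $v$ and $w$ exactly on this extension. If $v$ is not the root, we say that $\sigma$ \emph{owns} the extension. We note three facts.
\begin{itemize}
\item There are $O(n)$ owned extensions in total, since they come from three shortest path trees.
\item The owners of an extension are consecutive along $\partial P$. They consist of the points $s$ for which $\pi(s,v)$ followed by $(v,w)$ is a geodesic. For such $s$, the function $d(s,\cdot)$ increases along the extension.
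\item By general position, an owned extension contains no vertex other than $w$. It meets a side of $Q$ at most once, and it is disjoint from the other extensions owned by the same subedge.
\end{itemize}

We can now \emph{track} anchors. Let $s$ range over $\sigma$ and $c$ over a curve of constant complexity in $Q$, and let the anchor be known for one pair $(s,c)$. Until $c$ meets an extension owned by $\sigma$, the anchor is either fixed or varies among the root and its at most three children. So $d(s,c)$ has constant complexity, and the next extension met is one of $O(1)$ candidates adjacent in the tree. Hence moving $c$ costs $O(1)$ time per extension met. Moving $s$ to the next subedge, with $c$ fixed, costs $O(1)$ time.

\subsection{Computing the intersections of geodesic disks}
The \emph{front} at $\beta$ is the set $A_\beta=\{c\in V_\beta:d(c,\beta)=r\}$. The front $A'_\alpha\subseteq U_\alpha$ is defined symmetrically. An \emph{arc} is a connected part of a geodesic circle of radius $r$. It may have high complexity, so we store only its center, its endpoints and their anchors. A circle centered at $s$ meets each extension of $\tau_s$ at most once. Therefore the anchors along an arc form the simple path in $\tau_s$ between the anchors of its endpoints.

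\begin{lemma}\label{lem:front}
In $O(n)$ time we can divide $\{\beta:V_\beta\ne\emptyset\}$ into $O(n)$ \emph{pieces}, each inside a subedge, with the following property. In the interior of a piece, $A_\beta$ consists of $O(1)$ arcs whose endpoints have fixed anchors and are known functions of $\beta$ of constant complexity. The same holds for $A'_\alpha$.
\end{lemma}

We start with $V=Q$, intersect it with $D(b)$, and then process the subedges in clockwise order. For a subedge $\sigma$ with last point $z$, we replace $V$ by $V\cap D(z)$, which equals $V_z$ by convexity. We say that $\sigma$ \emph{generates} the new arcs. The corners of $Q$ divide the process into at most four \emph{phases}.

By Lemma~\ref{lem:cat}(a), the interior of a geodesic in $V$ lies strictly inside all the disks. So $V$ is empty, a point, or a topological disk. If it is a point, we simply track that point. Otherwise we store $\partial V$ clockwise as a cyclic list of \emph{strands}. A strand is either a subpath of a side of $Q$, or a sequence of arcs that run through the interior of $Q$, were generated in one phase, and appear in the order of generation. Strands that shrink to a point are kept.

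\begin{lemma}\label{lem:valley}
Let $s<b+n$ come after the centers of all arcs of $V$. Then $D(s)$ meets each strand in a connected set. If the strand was generated in the phase of $s$, this set is an initial part of the strand.
\end{lemma}
\begin{proof}
For a subpath of a side this is convexity. Let $c$ lie on an arc centered at $y$. Let $\omega\in[0,2\pi]$ be the clockwise angle swept at $c$ by the direction of a boundary point that runs from $y$ to $s$. By Lemma~\ref{lem:cat}(c), the derivative of $d(s,\cdot)$ along the strand is $\sin\omega$. The angle $\omega$ is continuous on each arc, and it can only jump downward from one arc to the next.

If $y$ and $s$ belong to the same phase, both lie behind one side of $Q$. Then $\omega<\pi$, and $d(s,\cdot)$ is nondecreasing.

In general, suppose that $d(s,\cdot)$ strictly increases somewhere on the strand and strictly decreases later. After the increase there is a first point $c$ with $\omega=\pi$. Then $c\in\pi(y,s)$, so $c$ is the point of $D(y)\supseteq V$ nearest to $s$. But $d(s,\cdot)$ has not decreased since the increase, a contradiction.
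\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:front}]
\emph{The update.} We track the ends of all strands for the current subedge. From each end outside $D(z)$, we walk along its strand until we enter $D(z)$ or exhaust the strand. By Lemma~\ref{lem:valley}, this removes exactly $\partial V\setminus D(z)$. If nothing survives, then $V\cap D(z)$ is empty, because $z$ is not interior to $Q$. Otherwise we close each break in the boundary by an arc centered at $z$. The arc is appended to the preceding strand if that strand belongs to the current phase, and it starts a new strand if not.

Each strand of the current phase directly follows an older strand. If their common point is removed, the whole newer strand is removed, by Lemma~\ref{lem:valley}. So each older strand is followed by at most one strand of the current phase, and the number of strands at most doubles in a phase. Thus there are always $O(1)$ strands, and each step creates $O(1)$ arcs.

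\emph{The walks.} While walking on an arc centered at $y$, we track the anchors for both $y$ and $\sigma$, with one shortcut. Suppose that $\pi(y,c)$ contains an edge whose extension is owned both by $\sigma$ and by the generator of the arc. Let $e$ be the first such edge; it is found by ancestor queries. As long as $\pi(y,c)$ contains $e$, so does $\pi(s,c)$ for all $s\in\sigma$, with the same anchor. On this portion of the arc, $d(s,c)$ does not depend on $c$. We jump over the portion, to the end of the arc or to the extension of $e$. The anchors along an arc form a simple path, so a walk makes at most two jumps per arc.

We spend $O(1)$ time per step, per removed arc, and per removed edge of $Q$, which is $O(n)$ in total. All other work occurs at removed points $c$, interior to an arc or an edge, that lie on an extension $\ell$ in one of two situations:
\begin{enumerate}
\item[(i)] $\sigma$ owns $\ell$, and $c$ is on a side of $Q$ or on an arc whose generator does not own $\ell$;
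\item[(ii)] $\sigma$ does not own $\ell$, and $c$ is on an arc whose generator does.
\end{enumerate}
We charge this work to $\ell$. The set $\ell\cap V$ is a segment whose interior is interior to $V$. So $c$ is its \emph{near} or \emph{far} endpoint, as seen from the origin of $\ell$.

In situation (i), removing the near endpoint empties $\ell\cap V$. After the far endpoint is removed, a far endpoint distinct from the near one lies on an arc generated by $\sigma$. It stays on arcs generated by owners of $\ell$ while the following subedges own $\ell$. Hence $\ell$ is charged at most twice during a maximal run of owners.

In situation (ii), $c$ is the far endpoint. After its removal, $\ell\cap V$ lies strictly inside the disks of all earlier owners. Hence $\ell$ is charged at most once during a maximal run of non-owners.

The owners are consecutive along $\partial P$, so there are $O(1)$ runs. The walks therefore take $O(n)$ time in total.

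\emph{The pieces.} For a point $c$ removed at $\sigma$, let $T(c)$ be the last $\beta\in\sigma$ with $d(c,\beta)\le r$. The walks divide the removed boundary into parts, $O(n)$ over all steps. On each part, $T$ is constant or has constant complexity. Refine each part into $O(1)$ parts on which $T$ is constant or strictly monotone and the anchor for $T(c)$ is fixed.

By Lemma~\ref{lem:valley}, $T$ is unimodal on each strand. So its values at the ends of the parts form $O(1)$ sorted lists, which we merge to obtain the pieces in $\sigma$. For $\beta$ interior to a piece we have $V_\beta=V\cap D(\beta)$. The endpoints of the arcs of $A_\beta$ are the $O(1)$ points of $\partial V$ with $T(c)=\beta$, and each stays in one known part.
\end{proof}

\subsection{Tracing the maximal chains}\label{sec:trace}
For fixed $t$, the chains $[\alpha,t-\alpha]$ are nested. Let $[\alpha(t),\beta(t)]$ be the longest feasible one. It exists for $t$ in an interval, which may be empty. None of these chains contains another in its interior, so $\alpha(t)$ and $\beta(t)$ are nondecreasing and continuous.

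By maximality, the smallest disk that is centered in $Q$ and contains the chain has radius exactly $r$. Its center $c(t)$ is the only point of $U_{\alpha(t)}\cap V_{\beta(t)}$, and it is continuous in $t$. Uniqueness has three consequences.
\begin{enumerate}
\item[(C1)] The times at which $c(t)$ equals a given point form an interval.
\item[(C2)] The point $c(t)$ is constant while $\alpha(t)$ or $\beta(t)$ is constant.
\item[(C3)] If $c$ is not constant near $t$, then $c(t)\in A'_{\alpha(t)}\cap A_{\beta(t)}$.
\end{enumerate}
For (C3), suppose that $d(c(t),\alpha(t))<r$; the case of $\beta(t)$ is symmetric. Then $D(c(t))$ contains the nearby earlier chains. The nearby later chains contain all points of the current chain at distance $r$ from $c(t)$. In both cases the center is $c(t)$.

\begin{lemma}\label{lem:twice}
An extension $\ell$ contains at most four distinct points $c(t)$ for which $\alpha(t)$ lies in a subedge that owns $\ell$. The same holds for $\beta(t)$.
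\end{lemma}
\begin{proof}
At most two points of $\ell$ lie on $\partial Q$. Let $w$ be the origin of $\ell$ and $\bar w$ its other end. At an interior point of $\ell$, measure directions clockwise from the direction of $w$. The boundary points with direction $0$ form a chain $\Sigma$ that contains all owners of $\ell$. Those with direction in $(0,\pi]$ form the chain $Y$ from the end of $\Sigma$ to $\bar w$, and only $\bar w$ has direction $\pi$. Neither chain depends on the point of $\ell$.

Let $c(t)\in\ell$ be interior to $Q$, with $\alpha(t)\in\Sigma$. Then $c(t)$ is the center of its chain, so the directions of the tight points lie neither all in $[0,\pi)$ nor all in $(\pi,2\pi]$. Hence the chain contains all of $Y$, and $Y$ contains a tight point. So $\sup_{s\in Y}d(s,c(t))^2=r^2$. By Lemma~\ref{lem:cat}(a), this function is strictly convex along $\ell$, and it takes the value $r^2$ at most twice.
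\end{proof}

\begin{lemma}\label{lem:trace}
In $O(n)$ time we can compute $\alpha(t)$, $\beta(t)$ and $c(t)$ as functions with $O(n)$ parts of constant complexity.
\end{lemma}
\begin{proof}
The first chain is $[\alpha,b]$ for the smallest $\alpha$ with $U_\alpha\ne\emptyset$. Lemma~\ref{lem:front} and its proof give this chain and its center. Suppose that we have reached time $t_0$, with values $\alpha_0,\beta_0,c_0$ and known anchors. Let $t_1>t_0$ be the first time at which
\begin{itemize}
\item $\alpha(t)$ or $\beta(t)$ reaches the end of its current piece, or
\item $c(t)$ reaches an extension that is owned by one of the two current subedges and does not contain $c_0$.
\end{itemize}
Before $t_1$, only $O(1)$ anchors can occur, and we can list them.

Let $M$ be the set of triples $(\alpha,\beta,c)$ such that $\alpha$ and $\beta$ are interior to the current pieces, $c\in A'_\alpha\cap A_\beta$, and both anchors of $c$ are listed. The portion of an arc with a given anchor is a circular arc, bounded by endpoints of the arc or by extensions adjacent to that anchor. So $M$ has constant complexity, and Lemma~\ref{lem:front} provides it in constant time. Add to $M$ the triple $(\alpha_0,\beta',c_0)$, where $\beta'$ is the last point of the current piece with $[\alpha_0,\beta']\subseteq D(c_0)$. The chain of every triple in $M$ is feasible.

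We claim that, for $t_0\le t<t_1$, the chain $[\alpha(t),\beta(t)]$ is contained in the chain of a triple in $M$. This is clear if $c(t)=c_0$. Otherwise, let $t'$ be the first time with $c(t')=c(t)$. By (C2), $\alpha(t')>\alpha_0$ and $\beta(t')>\beta_0$. By (C3), $(\alpha(t'),\beta(t'),c(t))\in M$. The distance from $c(t)$ is at most $r$ at $\beta_0$ and equals $r$ at $\beta(t')$. By strict convexity of its square, it exceeds $r$ just beyond $\beta(t')$. Thus $\beta(t)=\beta(t')$, and the claim follows.

Consequently, before $t_1$, the chain at time $t$ is the longest chain $[\alpha,t-\alpha]\ni b$ contained in the chain of a triple in $M$, and $c(t)$ is the third entry of that triple. This is a problem of constant complexity. By continuity, its solution also reveals $t_1$ and the values at $t_1$. So one step takes $O(1)$ time.

There are $O(n)$ steps that finish a piece. In every other step, $c(t)$ arrives at a new point of an owned extension. By (C1) and Lemma~\ref{lem:twice}, there are $O(n)$ such steps.
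\end{proof}

Lemma~\ref{lem:trace} also holds when $Q$ is a path. Then $U_\alpha$ and $V_\beta$ are subpaths whose endpoints move monotonically. Each extension meets $Q$ in at most one point, so tracking yields the four endpoints as functions with $O(n)$ parts, in $O(n)$ time. The two subpaths intersect if and only if each starts no later than the other ends. The boundary of each of these two conditions is a monotone curve in the $(\alpha,\beta)$-plane, obtained by merging two lists of parts.

\subsection{The analysis of the decision algorithm}
\begin{lemma}\label{lem:decide}
Given $r<R$, we can report all $k\in\{0,\dots,n-1\}$ with $\nu_k\le r$ in deterministic $O(n)$ time. If there is one, we also obtain two disks of radius $r$ that cover $P$. Given $r\le R$, we can report all $k$ with $\nu_k<r$ within the same bound.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:trace} to the $O(1)$ pairs $(Q,b)$. Let $\lambda(t)$ be the largest value of $\beta(t)-\alpha(t)$ over all pairs, with $t$ taken modulo $2n$, or $-\infty$ if there is none. We obtain $\lambda$ by merging, in $O(n)$ time. We claim that some $(\alpha,\beta)$ with $\alpha+\beta=t$ has $\nu(\alpha,\beta)\le r$ if and only if
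\[ \lambda(t)+\lambda(t+n)\ge n. \]

If the inequality holds, the two chains that realize it cover $\partial P$, and their disks cover $P$. Conversely, enlarge $[\alpha,\beta]$ with $\alpha+\beta$ fixed as long as its radius is at most $r$. The result is a critical chain. Its center lies in some domain by Lemma~\ref{lem:hull}. It contains a point of $B$, since its complement has radius less than $R$. Hence $\lambda(t)\ge\beta-\alpha$. In the same way $\lambda(t+n)\ge\alpha+n-\beta$, which proves the claim. One scan of $\lambda$ now finds all the indices $k$.

Every test made by the algorithm is the sign of a function of $r$ of constant complexity. So we can also run it with $r$ decreased by an infinitesimal, which gives the last assertion.
\end{proof}

\section{An optimization algorithm}\label{sec:opt}
A \emph{solution for $k$} is a tuple $(\alpha,\beta,c_1,c_2,\rho)$ with $\alpha\le\beta\le\alpha+n$ and $k\le\alpha+\beta\le k+1$. It \emph{violates} an edge of $P$ if some point of that edge lies in the open chain $(\alpha,\beta)$ and is farther than $\rho$ from $c_1$, or lies in $(\beta,\alpha+n)$ and is farther than $\rho$ from $c_2$. For a set $S$ of edges, let $\nu_k(S)$ be the least $\rho$ in a solution for $k$ that violates no edge of $S$. Clearly $\nu_k(S)\le\nu_k$.

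\subsection{Solving the problem for a few edges}
Restrict each of $\alpha,\beta$ to an edge of $S$, or to the possibly trivial chain between two consecutive edges of $S$. Each of the $O(|S|^2)$ choices gives a \emph{program}. Its variables are $c_1,c_2\in P$ and a point $(\alpha,\beta)$ of a convex polygon. Its objective is the maximum of $O(|S|)$ terms $d(c_i,x)$, where $x$ is a vertex, or is $\alpha$ or $\beta$ moving on a fixed edge. The objective is convex by Lemma~\ref{lem:cat}(b), and $\nu_k(S)$ is the least optimum of these programs.

\begin{lemma}\label{lem:small}
After $O(n)$ preprocessing, we can compute a solution that attains $\nu_k(S)$ in $(|S|\log n)^{O(1)}$ time.
\end{lemma}
\begin{proof}
Consider one program. First suppose that $c_1$ and $c_2$ are confined to trapezoids of the vertical decomposition, so that the variables range over a polytope in $\mathbb R^6$.

For a term $d(c_i,x)$, the geodesic enters the trapezoid through a funnel. If $x$ moves on an edge, a binary search on $x$ fixes the funnel apart from its first edges. A binary search on $c_i$, among the extensions of the other edges of the funnel, then reduces the term to a function of constant complexity. These are $O(\log n)$ tests, each linear in the variables.

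We simulate all these tests at an unknown minimizer, following Megiddo~\cite{Megiddo}. To resolve a test, we minimize recursively on its hyperplane and on two infinitesimally shifted copies. By convexity, this either finds a global minimizer or tells on which side the minimizers lie. After all tests, we minimize the maximum of $O(|S|)$ explicit functions over a polytope, which takes polynomial time in fixed dimension~\cite{BPR}. The recursion has depth at most six, so the total time is $(|S|\log n)^{O(1)}$.

It remains to find the trapezoids. Tilt the vertical direction infinitesimally, so that the maximal vertical chords through the vertices are pairwise disjoint. The minimum over the other variables is a convex function of $c_1$. Given a chord, minimize this function over the at most three adjacent trapezoids, whose union is a neighborhood of the chord. Either the best point is a global minimizer, or a global minimizer lies on the same side of the chord as that point. A search in the balanced hierarchy thus needs $O(\log n)$ trapezoids for $c_1$. For each of them we search for $c_2$ in the same way.
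\end{proof}

\begin{lemma}\label{lem:helly}
There is a constant $h$ such that, for every $k$, some set $S_k$ of at most $h$ edges satisfies $\nu_k(S_k)=\nu_k$.
\end{lemma}
\begin{proof}
We choose $O(1)$ vertices, starting with $B$, and let $S_k$ consist of their incident edges. The vertices of $B$ force $\rho\ge R$ when one of the two chains is a single point.

Consider the nested chains $C_i=[i,k-i]$ for integers $i$. For each $i$, either $C_i$ or its complement has radius at least $\nu_k$. Let $i_1$ be the largest index for which $C_i$ does, and let $i_2$ be the smallest index for which the complement does. Then $i_2\le i_1+1$. Choose a basis of $C_{i_1}$ and a basis of the complement of $C_{i_2}$. They force $\rho\ge\nu_k$ whenever $\alpha\le i_1$ or $\alpha\ge i_2+1$. If one of the two indices does not exist, the other is at the end of its range. In all cases only $O(1)$ pairs of edges remain for $(\alpha,\beta)$. Choose the endpoints of these edges and of their neighbors.

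For each remaining pair, consider the program with all edges of $P$. Its optimum $\rho'$ is at least $\nu_k$. A neighborhood of a minimizer is a union of at most four convex subsets of $\mathbb R^6$, since a point of $P$ has a neighborhood made of at most two convex sectors. In each subset, the regions where the individual terms are less than $\rho'$ are convex and have no common point. By Helly's theorem, at most seven of them have no common point. So the maximum of at most $28$ terms has a local minimum of value $\rho'$, and by convexity this minimum is global. Choose the vertices that occur in these terms.
\end{proof}

\subsection{Finding the violated edges}
\begin{lemma}\label{lem:scan}
Given $m\le n^{1/5}$ solutions, we can find in $O(n)$ time all edges that are violated by at least one of them.
\end{lemma}
\begin{proof}
The $O(m)$ edges that contain a point $\alpha$ or $\beta$ are tested directly. For the other edges, it suffices by convexity to test their endpoints. So we are given $2m$ triples, each consisting of a chain, a center $c$ and a radius $\rho$. We must find the vertices $v$ with $d(v,c)-\rho>0$ for some triple whose chain contains $v$.

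Cut $\partial P$ at the ends of the chains. Cut it also at the ends of a horizontal chord through each center, or at the center itself if it lies on $\partial P$. Finally, for every two triples, cut it at the at most two places where the functions $d(\cdot,c)-\rho$ change order. By Lemma~\ref{lem:cross}, ray shooting and binary search find these places. We obtain $O(m^2)$ disjoint runs of vertices. On each run $[p,q]$, a single triple maximizes $d(\cdot,c)-\rho$ among those that apply. All this takes $O(m^3\log^2n)$ time.

Let $c$ be the center of that triple, and let $x$ be the last common point of $\pi(c,p)$ and $\pi(c,q)$. Because of the cuts at the horizontal chord, every geodesic from $c$ to the run lies between these two paths. It passes through $x$ and then stays in the polygon bounded by $\pi(x,p)$, $[p,q]$ and $\pi(q,x)$. We compute the shortest path tree of $x$ in this polygon, in time linear in its size.

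It remains to bound the total size of the paths $\pi(x,p)$ and $\pi(x,q)$. Let $(v,w)$ be a directed edge of one of them that joins two vertices of $P$. The points $s$ for which $(v,w)$ followed by $\pi(w,s)$ is a geodesic form a chain that depends only on $(v,w)$. This chain contains exactly one of $p$ and $q$. Hence $(v,w)$ is used by at most two runs. Moreover, two geodesics cross at most once, so our $O(m^2)$ paths have $O(m^4)$ crossings. Deleting one edge per crossing leaves a plane graph. The number of distinct edges is therefore $O(n+m^4)=O(n)$.
\end{proof}

\subsection{Computing a $2$-center}
Let $N=\lfloor n^\gamma\rfloor$. We fix the constant $\gamma\in(0,1/5]$ so small that $N$ calls to Lemma~\ref{lem:small} with $|S|\le N^3$ take $O(n)$ time. We may assume that $n$ exceeds a suitable constant; otherwise Lemma~\ref{lem:small}, applied to all edges and all $k$, solves the problem.

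\begin{lemma}\label{lem:batch}
Given at most $N$ indices $k$, we can compute their values $\nu_k$ in $O(n)$ expected time.
\end{lemma}
\begin{proof}
Give each edge weight $1$. In a round, draw a set $S$ of $N^3$ independent edges with probabilities proportional to the weights. Compute a solution attaining $\nu_k(S)$ for each given $k$, and find the violated edges by Lemma~\ref{lem:scan}. If they carry at most a $1/N$ fraction of the total weight, the round is \emph{successful} and we multiply their weights by $N$. A round takes $O(n)$ time.

The set of vertices in a geodesic disk is determined by the signs of $O(n^2)$ polynomials of bounded degree in its center and radius. So only $n^{O(1)}$ sets of edges can be the violated set of a solution. A fixed set with more than a $1/N^2$ fraction of the weight is missed by $S$ with probability at most $e^{-N}$. Our solutions violate no edge of $S$, so a round is successful with probability at least $1-n^{O(1)}e^{-N}$.

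Perform $T=\lceil3h/\gamma\rceil$ successful rounds. Each at most doubles the total weight. Suppose that $\nu_k(S)<\nu_k$ in all of them. By Lemma~\ref{lem:helly}, an edge of $S_k$ is then violated in each of them. Thus $N^{T/h}\le2^Tn$, which is false for large $n$. So $\nu_k$ is the largest value $\nu_k(S)$ seen.
\end{proof}

The algorithm maintains a set $I$ of indices, initially $\{0,\dots,n-1\}$. While $I\ne\emptyset$, it does the following.
\begin{enumerate}
\item Draw $N$ independent uniform indices from $I$, or take all of $I$ if $|I|\le N$.
\item Compute their values by Lemma~\ref{lem:batch}, and let $r$ be the smallest.
\item Replace $I$ by $\{k:\nu_k<r\}$, using Lemma~\ref{lem:decide}.
\end{enumerate}
When the loop ends, $r=r^*$. If $r^*=R$, we place both centers at $o$. Otherwise Lemma~\ref{lem:decide} provides the two centers.

With probability at least $1-e^{-\sqrt N}$, step 1 draws one of the $\lceil|I|/\sqrt N\rceil$ indices of smallest value. In that case $|I|$ shrinks by a factor of at least $\sqrt N$. So the expected number of iterations is $O(1/\gamma)$, and each takes $O(n)$ expected time. Every failure probability above is $\exp(-n^{\Omega(1)})$. We have proved the following.

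\begin{theorem}
Let $P$ be a simple polygon with $n$ vertices, no three of them collinear. A geodesic $2$-center of $P$ can be computed in $O(n)$ expected time and $O(n)$ space. The output is always correct, and the running time is $O(n)$ with probability $1-\exp(-n^{\Omega(1)})$.
\end{theorem}

\end{document}
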